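# On the minimal volume of 1-connected odd-dimensional manifolds with torsion free homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paternain and Petean raised the question whether all closed simply connected manifolds of odd dimension have minimal volume zero. We prove a stable version for manifolds with torsion free homology: in dimension $2q+1$ the minimal volume vanishes after connected sum with a $(q-1)$-connected manifold. The main step is a bordism theorem. It says that such a manifold has a zero bordism over which its normal structure extends outside a divisor with normal crossings.

## 1. Introduction

We prove a bordism theorem for odd-dimensional manifolds and apply it to collapsing with bounded curvature. All manifolds are smooth. The minimal volume $\operatorname{MinVol}(X)$ of a closed manifold is the infimum of the volumes of metrics with sectional curvature $|K|\le 1$ [Gr].

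Our vanishing results come from the following structure. A **graph structure** on $X$ consists of smooth functions $g_1,\dots,g_m:X\to\mathbb R$ and circle actions $\rho_i$ on neighbourhoods of the sets $\{g_i\ge0\}$, such that

- the open sets $\{g_i>0\}$ cover $X$,
- each $\rho_i$ preserves all $g_j$,
- near $\bigcap_{i\in I}\{g_i\ge 0\}$ the $\rho_i$ with $i\in I$ commute and give a free action of the torus $T^I$.

We then call $X$ a **graph manifold**. A graph structure is a polarized $T$-structure, so $\operatorname{MinVol}(X)=0$ by Cheeger and Gromov [CG].

**Theorem 1.** *Let $M$ be a closed 1-connected manifold of dimension $2q+1\ge5$ with torsion free homology. There is a handlebody $H$, obtained from $D^{2q+2}$ by attaching $(q+1)$-handles, such that $M\sharp\,\partial H$ is a graph manifold. Thus there is a closed $(q-1)$-connected manifold $Z$ with*
$$\operatorname{MinVol}(M\sharp Z)=0 .$$

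Paternain and Petean suggest in the introductions of [PP1] and [PP2] that every closed 1-connected odd-dimensional manifold might have a polarized $F$-structure and minimal volume zero. They prove this for spin 5-manifolds and some non-spin ones ([PP1], Theorem C). Tan verified it for a class of highly connected manifolds (see [PP2]). Theorem 1 holds in all odd dimensions $\ge5$, with no condition on cup products, Massey products or the tangent bundle.

We do not answer the question in full. We do not treat torsion, and we do not show that $Z$ can be omitted. For torsion free homology, what remains is a problem in the middle dimension:

**Corollary 2.** *For $M$ as in Theorem 1 there are a graph manifold $X$ and a $q$-connected degree one normal map $X\to M$ which is normally bordant to the identity. One obtains $M$ from $X$ by surgeries on disjoint $q$-spheres.*

Paternain and Petean also proposed to attack collapsing problems by bordism and surgery. They showed that every spin bordism class contains a manifold which collapses with curvature bounded from below ([PP2], Theorem A). Spin bordism would require surgeries in all codimensions $\ge3$. As in Kreck's modified surgery [Kr], one avoids surgeries above the middle dimension by using a bordism theory which knows the homotopy type. The difficulty is then that no generators of the bordism groups are known.

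Let $\zeta$ be an oriented stable vector bundle over a space $B$. A **$(B,\zeta)$-structure** on $M$ is a map $f:M\to B$ with a stable isomorphism $\nu_M\cong f^*\zeta$. We write $\Omega_n(B;\zeta)$ for the bordism group.

**Theorem 3.** *Let $B$ be a finite 1-connected complex with torsion free homology and let $n=2q+1\ge5$. Every class in $\Omega_n(B;\zeta)$ is represented by a graph manifold $X$ for which $X\to B$ is $q$-connected.*

These statements are consequences of our main theorem. By a **divisor** in a compact manifold $W$ we mean a finite union of closed submanifolds of the interior which have codimension 2, have oriented normal bundles and are in general position.

**Theorem 4.** *Let $B$ be a finite 1-connected complex with torsion free homology, and let $M$ be a closed manifold of odd dimension $n$ with a $(B,\zeta)$-structure. There are a compact manifold $W$ with $\partial W=M$ and a divisor $D\subset W$ such that the $(B,\zeta)$-structure extends over $W\setminus D$.*

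Some condition on torsion is necessary here, since the Wu manifold $SU(3)/SO(3)$ is not a boundary.

For the proof we resolve the target by spaces of the complex bordism spectrum. We kill the lifting obstructions one after another on a torus bundle of very large rank, using at most $h$ circles at a time in the $h$-th step. The obstructions are then cycles in a Koszul complex. The work of Ravenel and Wilson [RW] shows that this complex is generically exact in the range we need.

## 2. Main theorem

We work with homotopy limits and colimits throughout. We use the language of cosimplicial spaces from [BK], Chapter X.

Put $MU_m=\Omega^\infty\Sigma^mMU$. For $m\ge1$ this space has torsion free homology of finite type [Wi]. A **free** $MU$-module is a bounded below wedge of modules $\Sigma^mMU$, with finitely many for each $m$. We call $m$ the degree of the corresponding generator.

Let $A$ be a finite pointed 1-connected complex with torsion free homology. The monad $R(Z)=\Omega^\infty(MU\wedge Z)$ gives the cosimplicial resolution $A\to A^\bullet$, with $A^k=R^{k+1}A$, of Bendersky, Curtis and Miller [BCM]. All codegeneracies, and all cofaces except $d^0$, come from maps between the modules $MU\wedge R^kA$. So the matching map of $MU\wedge R^kA$ is split surjective. We call its fibre $E_k$.

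**Lemma 5.** *The map $A\to\operatorname{Tot}_hA^\bullet$ is $(h+3)$-connected. The module $E_k$ is free on generators of degree $\ge 2k+2$.*

*Proof.* This is the argument for the higher Freudenthal theorem in [BH]. Call a cube of 1-connected spaces good if every $d$-dimensional face is $(d+2)$-cartesian. By [Go], Theorems 2.5 and 2.6, it is equivalent that every such face is $(2d+1)$-cocartesian.

Let $\mathcal X$ be a good $d$-cube with total cofibre $C$. Map it to the cube with $C$ at the last vertex and points elsewhere. By [Go], Theorem 2.5, the induced map $\operatorname{tfib}\mathcal X\to\Omega^dC$ is $(d+3)$-connected. Since $C$ is $(2d+1)$-connected and the unit of $MU$ is 1-connected, $C\to RC$ is $(2d+3)$-connected. We have $\operatorname{tfib}R\mathcal X=\Omega^dRC$. Applying this to all faces, we see that $\mathcal X\to R\mathcal X$ is good.

So the $k$-cube $\mathcal X_k$ obtained from $A$ by iterating the unit is good. The limit of the punctured cube $\mathcal X_{h+1}$ is $\operatorname{Tot}_hA^\bullet$, and $E_k\simeq MU\wedge\operatorname{tcof}\mathcal X_k$. This gives both estimates. By Wilson's theorem and induction, $MU\wedge R^kA$ is free. Hence so is its retract $E_k$. ∎

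Next we bring in the torus. Let $T=(S^1)^s$, and let $L_1,\dots,L_s$ be the standard line bundles over $BT$. For a space $Y$ over $BT$ let $P(Y)\to Y$ be the principal $T$-bundle.

Let $C_i^k$ be the union of $k+1$ copies of the disc bundle of $L_i$ over $Y$, glued along the circle bundle. This is a cosimplicial space in $k$. Put $C^k=C_1^k\times_Y\dots\times_YC_s^k$, and for a space $Z$ define
$$\Gamma(Y;Z):=|\operatorname{Map}(C^\bullet,Z)| .$$
The maps $P(Y)\subset C^k\to Y$ give natural maps
$$\operatorname{Map}(Y,Z)\to\Gamma(Y;Z)\to\operatorname{Map}(P(Y),Z).\tag{1}$$

For an $MU$-module $E$ consider the cube $I\mapsto S^{-L_I}\wedge E$ of bundles of modules over $BT$. Here $L_I=\bigoplus_{i\in I}L_i$, and the maps are induced by the zero sections. Its total cofibre is filtered by bundles $F_0(E)\to F_1(E)\to\cdots$ with
$$F_j/F_{j-1}=\bigvee_{|I|=j}\Sigma^jS^{-L_I}\wedge E .$$
We write $F_j(Y;E)$ for the spectrum of sections over $Y$.

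The spectra of maps from $C_1^{k_1}\times_Y\dots\times_YC_s^{k_s}$ to $E$ form a multisimplicial spectrum. Its normalization is the cube of section spectra of the $S^{-L_I}\wedge E$. Taking connective covers is additive, and $\Omega^\infty$ commutes with realization of connective spectra. Thus $\Gamma(Y;\Omega^\infty E)=\Omega^\infty\Gamma_\infty$, where $\Gamma_\infty$ is the total cofibre of the cube of connective covers.

This spectrum is filtered by spectra $\Gamma_j$ which map to $F_j(Y;E)$. The quotient $\Gamma_\infty/\Gamma_j$ is $j$-connected, and the cofibre of $\Gamma_{j+1}\to F_{j+1}(Y;E)$ has homotopy only in degrees $\le j$. Therefore:

$$\pi_j\Gamma_j\to\pi_j\Gamma_\infty\text{ is onto, and }\Omega^{\infty+j}\Gamma_{j+1}\to\Omega^{\infty+j}F_{j+1}(Y;E)\text{ is an inclusion of components.}\tag{2}$$

Let $o$ be a section of $\Omega^{\infty+j}F_j(E)$ over $Y$. Let $Y'\to Y$ be the fibration of paths from $o$ to $0$ in the fibres of $\Omega^{\infty+j}F_{j+1}(E)$. We call it an **extension of type $(j,E)$**.

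Put $Y_0=BT\times RA$. The projection to $RA$ gives a point $\gamma_0\in\Gamma(Y_0;A^0)$, and the unit gives a map $\iota_0:BT\times A\to Y_0$. The projection to $A$ gives a canonical point of $\operatorname{Tot}\Gamma(BT\times A;A^\bullet)$.

**Proposition 6.** *For every $s$ there is a tower $Y_0\leftarrow Y_1\leftarrow\cdots$ in which $Y_{h+1}\to Y_h$ is an extension of type $(h,E_{h+1})$. There are compatible lifts $\iota_h:BT\times A\to Y_h$ of $\iota_0$ and $\gamma_h\in\operatorname{Tot}_h\Gamma(Y_h;A^\bullet)$ of $\gamma_0$, such that $\iota_h^*\gamma_h$ is the canonical point.*

*Proof.* Suppose the data are given up to $h$, and put $E=E_{h+1}$. The functor $\Gamma(Y_h;\Omega^\infty-)$ is additive. So $\Gamma(Y_h;A^{h+1})$ is the product of its matching space with $\Gamma(Y_h;\Omega^\infty E)$. Lifts of $\gamma_h$ to $\operatorname{Tot}_{h+1}$ therefore correspond to extensions of a map $\partial\Delta^{h+1}\to\Omega^\infty\Gamma_\infty$ over the simplex. Equivalently, they correspond to null homotopies of an element $o\in\Omega^{\infty+h}\Gamma_\infty$. This description is natural under pull back.

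By (2) we can deform $o$ into $\Gamma_h$. It then defines a section of $\Omega^{\infty+h}F_h(E)$, and we let $Y_{h+1}$ be the associated extension. Over $Y_{h+1}$ there is a tautological null homotopy of $o$ in $F_{h+1}$. By (2) it lifts uniquely to $\Gamma_{h+1}$, and this gives $\gamma_{h+1}$.

The canonical point gives a null homotopy of $\iota_h^*o$ in $\Gamma_\infty$. Since $\Gamma_\infty/\Gamma_{h+1}$ is $(h+1)$-connected, we can deform it into $\Gamma_{h+1}$. Its image in $F_{h+1}$ is a lift $\iota_{h+1}$. By the uniqueness just mentioned, $\iota_{h+1}^*\gamma_{h+1}$ is the canonical point. ∎

Split $MU\wedge A$ according to the parity of its generators, so that $RA=G^{ev}\times G^{odd}$. Let $\Lambda_h$ be the space of free loops in $Y_h$ whose image in $BT\times G^{ev}$ is constant. A map $N\to\Lambda_h$ gives a map $S^1\times N\to Y_h$. With the bounding structure on $S^1$ we obtain a homomorphism
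$$MU_{n-1}(\Lambda_h)\to MU_n(Y_h).\tag{3}$$

**Theorem 7.** *Fix $h$ and an odd number $n$. If $s$ is large enough, the image of (3) contains the image of $MU_n(A)$ under $\iota_h|_{*\times A}$.*

The proof is given in section 5.

*Proof of Theorem 4.* **Reduction to a complex bundle.** Represent $\zeta$ by a bundle of large even rank $2l$. Let $A\to B$ be the bundle of compatible complex structures, with fibre $SO(2l)/U(l)$. Over $A$ the bundle $\zeta$ underlies a complex bundle $\xi$. The fibre is 1-connected, its homology is torsion free, and its rational cohomology is generated by the Chern classes of $\xi$. The Serre spectral sequence has torsion free $E_2$-term and collapses rationally, so it collapses. Thus $A$ is 1-connected with torsion free homology, and $H_*(A)\to H_*(B)$ is onto.

A *weak structure* on a manifold is a map $f$ to $B$, a stable complex bundle $\eta$ and an isomorphism $\nu\cong f^*\zeta\oplus\eta$. The bordism groups are the $MU$-homology groups of the Thom spectrum of $\zeta$. The Atiyah–Hirzebruch spectral sequences over $A$ and $B$ collapse, so every class lifts to $A$. Hence there is a bordism $W_1$ with weak structure from $M$, where $\eta=0$, to a manifold $M_1$ whose map lifts to $g:M_1\to A$. We give $M_1$ the stable complex structure $g^*\xi\oplus\eta$.

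**Extending the map.** Apply Theorem 7 with $h=n$. We obtain a stably complex bordism $W_2\to Y_n$ from $M_1$ to $S^1\times N$. The map to $BT$ is constant on $M_1$. On $S^1\times N$ the map to $BT\times G^{ev}$ factors through $N$.

Choose sections of the $L_i$ over $W_2$ whose zero sets are in general position. We take them to be the given trivializations on $M_1$, and pulled back from $N$ on $S^1\times N$. Let $D_2\subset W_2$ and $D_N\subset N$ be the unions of the zero sets. The sections lift $W_2\setminus D_2$ to $P(Y_n)$.

By (1), $\gamma_n$ gives a map $P(Y_n)\to\operatorname{Tot}_nA^\bullet$ over $RA$. On $M_1$ it is induced by $g$. By Lemma 5 we can therefore extend $g$ to
$$f:W_2\setminus D_2\to A .$$
The composite of $f$ with $A\to RA$ is homotopic rel. $M_1$ to the restriction of $W_2\to Y_n\to RA$.

The classifying map $A\to BU=\Omega^\infty\Sigma^2ku$ of $\xi$ extends to a module map $MU\wedge A\to\Sigma^2ku$. This is zero on the summands of odd degree. So $\xi$ is pulled back from a bundle over $G^{ev}$. Let $\bar\xi$ be the pull back of that bundle to $W_2$, and put $\eta=\nu_{W_2}-\bar\xi$. Then $\eta$ is a complex bundle on all of $W_2$. With $f$ it gives a weak structure on $W_2\setminus D_2$ extending the one on $M_1$.

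On $S^1\times N$ the bundle $\eta$ is pulled back from $N$. So it extends over
$$W_3=W_1\cup W_2\cup D^2\times N .$$
This manifold has boundary $M$ and contains the divisor
$$D_3=D_2\cup (D^2\times D_N)\cup(0\times N).$$
The weak structure extends radially over $W_3\setminus D_3$.

**Removing $\eta$.** Represent $\eta$ by a bundle of rank $r$ which is trivialized on $M$. Extend the trivialization to a section $\sigma$ of $\operatorname{Hom}(\mathbb C^r,\eta)$. Choose $\sigma$ transverse to the rank strata, on $W_3$ and on all intersections of branches of $D_3$.

Blowing up the rank strata of $\operatorname{Mat}_r(\mathbb C)$ in increasing order gives a proper $GL_r\times GL_r$-equivariant map $\widetilde{\operatorname{Mat}}_r\to\operatorname{Mat}_r$. It is an isomorphism over $GL_r$, and the complement of $GL_r$ is a divisor with smooth components and normal crossings [Va]. Apply this fibrewise to $\operatorname{Hom}(\mathbb C^r,\eta)$, and let $W\to W_3$ be the pull back along $\sigma$.

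Restrict the blow-up map to any intersection of these components. By equivariance, the image of its differential contains the tangent space of the rank stratum. Hence $W$ is a compact manifold with boundary $M$, and the preimage $D$ of $D_3\cup\{\det\sigma=0\}$ is a divisor. Its complement is an open subset of $W_3\setminus D_3$ on which $\sigma$ trivializes $\eta$. There the weak structure is a $(B,\zeta)$-structure. ∎

## 3. Surgery on graph manifolds

Connected sums of manifolds with $T$-structures were treated in [PP1], Theorem 5.9. We need surgeries on spheres which have no relation to the given structure.

**Theorem 8.** *Let $X$ be a graph manifold of odd dimension $n$, and let $2k+3\le n$. The result of surgery on any framed sphere $S\cong S^k\subset X$ is a graph manifold.*

*Proof.* We first change the structure so that only one circle acts near $S$. Then we perform the surgery in a model.

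**General position.** Subtract small constants from the $g_i$ so that their zero sets $H_i$ are regular hypersurfaces in general position. The compact sets
$$X_i=\{g_i\ge0,\ g_j\le0\text{ for all }j>i\}$$
cover $X$. If $|I|=r$, then $X_I=\bigcap_{i\in I}X_i$ lies in an intersection of $r-1$ of the $H_i$.

Put $I(x)=\{i:x\in X_i\}$ and $O(x)=T^{I(x)}x$. Call a function or vector field *invariant* if, for each $i$, it is preserved by $\rho_i$ near $X_i$. The orbit $O(x)$ has small $T^{I(x)}$-invariant neighbourhoods which meet $X_j$ only for $j\in I(x)$. A $T^{I(x)}$-invariant function supported in one of them is invariant. So there are invariant partitions of unity.

After a small isotopy, $S$ is transverse to all intersections of the $H_i$. We can also arrange the following for all $x\in S$.

(a) $O(x)\cap S=\{x\}$. Indeed, the pairs $(x,y)$ with $x\in X_I$ and $y\in T^Ix$ have codimension $n-1>2k$ in $X\times X$.

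(b) $T_xS\cap T_xO(x)=0$, and two vector fields $v_1,v_2$ along $S$ are independent modulo $T_xS+T_xO(x)$. Indeed, $S\cap X_I$ has dimension at most $k-r+1$, while failure has codimension at least $n-k-r-1>k-r+1$.

**A new circle action.** Let $K$ be the union of the $O(x)$ for $x\in S$. It is compact.

By (b), near $O(x)$ there is a $T^{I(x)}$-invariant complex valued function which vanishes on $S$ near $x$ and whose differential at $x$ maps $(v_1,v_2)$ to $(1,\sqrt{-1})$. By (a) it vanishes on $K$ near $O(x)$. Patch such functions, defined on sufficiently small neighbourhoods. We obtain an invariant function $F$ near $K$ which vanishes on $K$ and is a submersion.

At $x\in S$ the forms $dg_j$ with $g_j(x)=0$ are independent on $T_xS$, where $dF$ vanishes. So near $O(x)$ there are $T^{I(x)}$-invariant vector fields $\xi_1,\xi_2$ with $dF(\xi_1)=1$ and $dF(\xi_2)=\sqrt{-1}$ which annihilate these $g_j$. These conditions are affine. Patching gives invariant fields near $K$ which annihilate each $g_j$ in a neighbourhood of $H_j$.

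Let $\Sigma$ be a small invariant neighbourhood of $K$ in $F^{-1}(0)$. For small $z\in\mathbb C$, the time one flow of $\operatorname{Re}(z)\xi_1+\operatorname{Im}(z)\xi_2$ gives coordinates $(y,z)\in\Sigma\times\mathbb C$. Near $X_i$ the circle $\rho_i$ acts on $y$ only. Near $H_j$ the function $g_j$ is independent of $z$. Let $\tau$ be the rotation of $z$.

Choose an invariant function $\varphi:\Sigma\to[0,1]$ with compact support which is 1 near $K$. For a small $\delta>0$ choose $\beta:\mathbb R\to[0,1]$, supported in $(\delta/2,2\delta)$ and equal to 1 near $\delta$. Put
$$g_0=\varphi(y)\beta(|z|)-\tfrac12,$$
extended by $-\frac12$, and put $\rho_0=\tau$.

Let $\chi$ be a monotone function which is the identity near 0 and locally constant outside a very small interval. Then $\tau$ preserves all $\chi(g_j)$. For $i\ge1$ choose a smooth function $g_i'$ of $g_0,\chi(g_1),\dots,\chi(g_m)$ such that

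- $g_i'>0$ on $X_i\cap\{g_0\le0\}$,
- $g_i'<0$ outside a very small neighbourhood of $X_i$,
- $g_i'=-1$ where $g_0\ge\frac14$.

Then $g_0,g_1',\dots,g_m'$ define a graph structure. The tori containing $\tau$ act freely, because the old circles preserve $z$ and $z\ne0$ on $\{g_0\ge0\}$.

Move $S$ to $S\times\{\delta\}$ and put $c=n-k$. The union of the $\tau$-orbits through this sphere has a neighbourhood
$$U=S^k\times S^1\times D^{c-1}$$
on which the new functions are constant and only $\tau$ acts, rotating the middle factor. Since $\pi_k(S^{c-1})=0$, the first vector of the given framing is homotopic to the direction of $\tau$. So we can choose the product structure to induce the given framing. The surgery then replaces $S^k\times D^c$ by $D^{k+1}\times S^{c-1}$, where $D^c$ is a small round ball in $S^1\times D^{c-1}$ with centre $(1,0)$.

**The model.** We keep $\tau$ only near $\partial U$.

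Suppose $k$ is odd, so that $c$ is even. On the rest of $S^k\times((S^1\times D^{c-1})\setminus D^c)$ we use the Hopf action on $S^k$. Near $D^{k+1}\times S^{c-1}$ we use the Hopf action on $S^{c-1}$.

Suppose $k$ is even, so that $c-1$ is even. Complex scalar multiplication on $D^{c-1}$ extends over the result of the surgery. Its fixed set is
$$(S^k\times[0,1])\cup(D^{k+1}\times S^0)=S^{k+1}.$$
This has a neighbourhood $S^{k+1}\times D^{c-1}$, with the action on the second factor. We use scalar multiplication away from the fixed set, and the Hopf action on $S^{k+1}$ near it.

In both cases the overlaps are two disjoint collars, on each of which the two circles generate a free torus action. We let the new functions depend on the collar coordinates only. This is a graph structure. ∎

*Proof of Theorem 3.* Represent the class by $M$, and take $W$ and $D=\bigcup_{i=1}^mD_i$ from Theorem 4. Choose compatible tubular neighbourhoods, so that near each intersection of the $D_i$ the manifold $W$ is the sum of their normal line bundles. Let $r_i$ be the radius around $D_i$. The rotations around the $D_i$ commute and preserve all $r_j$.

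Let $\lambda(r)$ equal $r^2$ near 0, increase strictly up to the value 1, and then be constant, with the value 1 reached inside the tubular neighbourhoods. For small $\varepsilon>0$ put
$$X=\Big\{\prod_i\lambda(r_i)=\varepsilon\Big\}.$$
The rotations and the functions $g_i=\frac12-\lambda(r_i)$ form a graph structure on $X$. The set $\{\prod\lambda(r_i)\ge\varepsilon\}$ is a $(B,\zeta)$-bordism from $M$ to $X$.

Adding $S^n$ with the Hopf action, we may assume that $X$ is not empty. Surgeries on spheres of dimension $\le q-1$ make $X\to B$ $q$-connected ([Wa], Theorem 1.2). By Theorem 8 the result is a graph manifold. ∎

## 4. Manifolds with torsion free homology

*Proof of Theorem 1 and Corollary 2.* Apply Theorem 3 to $B=M$, $\zeta=\nu_M$ and the identity. We obtain a graph manifold $X$, a $q$-connected normal map $X\to M$ and a normal bordism $V\to M$ from the identity to this map. By surgeries in the interior we make $V\to M$ $(q+1)$-connected.

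Now $V$, $M$ and $X$ are 1-connected, and the pairs $(V,M)$ and $(V,X)$ are $q$-connected. By duality $H_*(V,M)$ is free and concentrated in degree $q+1$. Since $\dim V\ge6$, the bordism $V$ is obtained from $M\times[0,1]$ by attaching $(q+1)$-handles only [Sm]. The dual handles also have index $q+1$. This proves Corollary 2.

The attaching spheres in $M$ are null homotopic in $V$. Since $V$ retracts onto $M$, they are null homotopic in $M$. Zeeman's engulfing theorem ([Ze], Chapter 7) says that a null homotopic $x$-dimensional subpolyhedron of a $k$-connected $m$-manifold lies in a ball, if $x\le m-3$ and $2x\le m+k-2$. It applies with $x=q$, $m=2q+1$ and $k=1$.

So all handles are attached inside a ball. Thus $V$ is the boundary connected sum of $M\times[0,1]$ and a handlebody $H$, and $X=M\sharp\,\partial H$. The manifold $\partial H$ is $(q-1)$-connected. ∎

**Remark 9.** For $k=q$ both dimension counts (a) and (b) in the proof of Theorem 8 fail. This is the only reason why $Z$ appears in Theorem 1.

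## 5. Computations of some cohomology groups

It remains to prove Theorem 7. We first recall the results of Ravenel and Wilson [RW] (see also [La], section 3.1).

For $m\ge1$ the ring $H_*(MU_m;\mathbb Z)$ is polynomial on even generators if $m$ is even, and exterior on odd generators if $m$ is odd. Let $Q_w$ be the module of indecomposables of $H_*(MU_{2w};\mathbb Z)$. For $w\ge0$, suspension identifies $Q_w$ with the indecomposables of $H_*(MU_{2w+1};\mathbb Z)$.

The sum $Q=\bigoplus_wQ_w$ is a ring, and we call $w$ the weight. Let $b_l\in Q_1$, of degree $2l$, be the image of the generator of $H_{2l}(\mathbb CP^\infty)$. Put $b(x)=\sum_{l\ge1}b_lx^l$. If $F_{MU}$ is the universal formal group law, then
$$Q=MU^*[b_1,b_2,\dots]\big/\big(\,b(x+y)-F_{MU}(b(x),b(y))\,\big).$$
Here $MU^{-2k}$ has weight $-k$ and degree 0.

The ideal is generated by a regular sequence $r_2,r_3,\dots$ of elements of weight 1. We recall the reason. By Lazard's lemma on symmetric cocycles, order $k$ in $x,y$ contributes one new relation $r_k$. The relations $r_2,\dots,r_k$ involve $b_1,\dots,b_k$ and the first $k-1$ generators of $MU^*$. Over any field their zero set has dimension at most $k$. For either $b=0$ to order $k$, or $b(x)=g(x^{t})$ with $g$ invertible, where $t$ is 1 or a power of the characteristic. In the second case $g$ has $\lfloor k/t\rfloor$ coefficients, and it determines the group law up to that order.

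It follows that the Koszul homology of $b_1,b_2,\dots$ on $Q$ is an exterior algebra over $MU^*$ on generators of weight 1 and homological degree 1. Here the Koszul generators have weight 1. Thus
$$H_i(b_1,b_2,\dots;Q)\text{ vanishes in weights }w>i.\tag{4}$$

Let $\mathcal O=H^*(BT;\mathbb Z)=\mathbb Z[u_1,\dots,u_s]$. Call a homogeneous polynomial **primitive** if its coefficients have no common prime factor. Products of primitive polynomials are primitive. Consider the Koszul complexes
$$K(t)=\mathcal O\otimes\textstyle\bigwedge(e_1,\dots,e_s)\otimes Q/Q^{>2t},\qquad\partial e_k=b(u_k),$$
where $Q^{>2t}$ is the part of degree $>2t$ and $e_k$ has weight 1.

**Lemma 10.** *Given $j$ and $t$, there are $t'\ge t$ and a primitive $\Delta\in\mathbb Z[u_1,\dots,u_{t'}]$ with the following property. For all $s\ge t'$ and all weights $w>j$, the projection $K(t')\to K(t)$ multiplied by $\Delta$ has the form $\partial\kappa+\kappa\partial$ in homological degrees $\le j$, with $\kappa$ linear over $\mathcal O$.*

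*Proof.* First consider $\bar K(t)=\bigwedge(\epsilon_1,\epsilon_2,\dots)\otimes Q/Q^{>2t}$ with $\partial\epsilon_l=b_l$. Giving $\epsilon_l$ degree $2l$, we obtain a total degree which $\partial$ preserves. We claim that for each $i$ and $t$ there is $t'$ such that every cycle of $\bar K(t')$ of homological degree $i$ and weight $>i$ becomes a boundary in $\bar K(t)$.

By induction choose $t_1\ge t$ which works for all smaller $i$, and put $t'=(i+1)t_1$. The components of a cycle of total degree $\le2t'$ are not affected by the truncation, so they are boundaries by (4).

Let $z$ be the image in $\bar K(t_1)$ of the sum of the other components. Write $z=\sum_J\epsilon_Jz_J$, where $J$ consists of indices $>t_1$ and $z_J$ involves only $\epsilon_1,\dots,\epsilon_{t_1}$. All $\epsilon_J$ and $z_J$ are cycles. We have $z_\emptyset=0$, since its total degree cannot exceed $2(i+1)t_1$. The other $z_J$ become boundaries in $\bar K(t)$ by the choice of $t_1$. This proves the claim.

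The groups involved are free abelian. Applying the claim $j+1$ times, we construct degree by degree a null homotopy of some projection $\bar K(t')\to\bar K(t)$ in homological degrees $\le j$ and weights $>j$. For $s\ge t'$ the part generated by $\epsilon_1,\dots,\epsilon_s$ is a direct summand of both complexes, so the same holds for it.

The Vandermonde determinant $\Delta_0=\det(u_k^l)_{1\le k,l\le t'}$ is primitive. After inverting it, define a new basis by
$$e_k=\sum_{l\le t'}u_k^l\epsilon_l\quad(k\le t'),\qquad e_k=\epsilon_k+\sum_{l\le t'}u_k^l\epsilon_l\quad(k>t').$$
Then $\partial\epsilon_l=b_l$ in $K(t')$ and in $K(t)$, so we can transport the null homotopy. Multiplication by $\Delta=\Delta_0^{j+1}$ clears its denominators. ∎

From now on $H^*$ means cohomology with coefficients in $\mathbb Q/\mathbb Z$. All spaces over $BT$ have homology of finite type, and we regard them and their cohomology as families indexed by $s$.

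A family of graded $\mathcal O$-modules is **negligible** if, for each degree, one primitive polynomial annihilates the part of that degree for all large $s$. Negligible families are closed under submodules, quotients and extensions. We write $\approx$ for a map with negligible kernel and cokernel.

For a free graded $\mathcal O$-module $V=V^{ev}\oplus V^{odd}$, let $\operatorname{Div}(V)$ be the divided power algebra on $V^{ev}$ tensored with the exterior algebra on $V^{odd}$. Let $\operatorname{Div}^i(V)$ be its part of polynomial degree $i$.

Let $Y'\to Y$ be a family of extensions of a fixed type $(j,E)$, where $E$ is free on generators of degree $\ge2j+3$. We resolve $Y'$ as follows.

The bundle $K_i=\bigvee_{|I|=i}S^{-L_I}\wedge E$ is trivial by the Thom isomorphism. The quotients of $\Sigma^{-j-1}F_{j+1}$ by its filtration form a tower with layers $\Sigma^{-r}K_{j+1-r}$. By the Dold–Kan correspondence ([Lu], Theorem 1.2.4.1), this is the Tot tower of a cosimplicial bundle of modules with normalized terms $K_{j+1-r}$. Let $G^\bullet$ be the associated bundle of infinite loop spaces. Each $G^k$ is trivial, and its fibre is a product of spaces $MU_m$ with $m\ge1$.

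Now $Y'\to Y$ is a torsor under $\operatorname{Tot}G^\bullet$. If $Y^k$ is the associated torsor under $G^k$, then $Y'=\operatorname{Tot}Y^\bullet$. The torsor $Y^0$ is trivial, because $o$ comes from $F_j$. Hence $Y^k\simeq Y\times_{BT}G^k$ for all $k$. The cosimplicial operators are those of $G^\bullet$, followed by translations.

Let $V_\bullet$ be the simplicial free $\mathcal O$-module dual to the indecomposables of the fibrewise homology of $G^\bullet$. Multiplication by the Euler class of $L_k$ acts on indecomposables as $b(u_k)$. So each generator of $E$, of degree $m$, contributes to the normalized complex of $V_\bullet$ the dual of the Koszul complex in weight $\lfloor m/2\rfloor>j$. Homological degree $i\le j+1$ corresponds to simplicial degree $j+1-i$.

Let $V(t)_\bullet\subset V_\bullet$ be the part dual to $K(t)$. Dualizing Lemma 10 gives:

$$\begin{gathered}\text{For each }t\text{ there is a primitive }\Delta\text{ such that, for large }s,\ \Delta\text{ times the inclusion }V(t)_\bullet\to V_\bullet\\ \text{is simplicially homotopic to a composite }V(t)_\bullet\xrightarrow{\phi}V_0\to V_\bullet .\end{gathered}\tag{5}$$

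Here $V_0$ is regarded as a constant simplicial module. All maps preserve parity. Recall that a simplicial homotopy remains one when a functor is applied in each degree.

**Lemma 11.** *We have $\pi_0H^*(Y^\bullet)\approx H^*(Y')$. The simplicial module $H^*(Y^\bullet)$ has an increasing filtration, finite in each degree, with quotients*
$$N^i_\bullet=H^*(Y)\otimes_{\mathcal O}\operatorname{Div}^i(V_\bullet).$$
*For the induced filtration, $\pi_0N^i_\bullet\approx\operatorname{gr}_i\pi_0H^*(Y^\bullet)$.*

*Proof.* Take the filtration dual to the powers of the augmentation ideal in the fibrewise homology of $G^k$. Homomorphisms preserve it. Translations preserve it and act trivially on its quotients. By the theorem of Ravenel and Wilson these quotients are the $N^i_\bullet$.

In a fixed internal degree only boundedly many $i$ occur, and we may replace $V_\bullet$ by a fixed $V(t)_\bullet$. By (5), $\Delta^i$ annihilates $\pi_rN^i_\bullet$ in that degree for $r>0$. So $\pi_rN^i_\bullet$ and $\pi_rH^*(Y^\bullet)$ are negligible for $r>0$. The long exact sequences of the filtration give the last assertion.

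For the first assertion we use the spectral sequence of $\mathcal O$-modules
$$\pi_rH^p(Y^\bullet)\Longrightarrow H^{p-r}(Y').$$
To see that it converges, build $Y^\bullet$ from $Y$ by finitely many principal fibrations, one for each normalized term. Their classifying spaces are
$$BT\times\operatorname{Map}_*\big((\Delta^r/\partial\Delta^r)_\bullet,\ \Omega^\infty\Sigma K_{j+1-r}\big).$$
Since $\Omega^\infty\Sigma K_{j+1-r}$ is $(2r+1)$-connected, Anderson's theorem ([An], see also [Bo]) says that the cochains of their totalizations are the realizations of their cochains. These spaces and their totalizations are 1-connected. So the property passes to each pull back by the Eilenberg–Moore theorem, because tensor products commute with realization.

The normalized term of $V_\bullet$ in simplicial degree $r$ lies in internal degrees $>2r$. Hence the spectral sequence vanishes for $p<2r$. So each total degree contains a bounded number of terms, and those with $r>0$ are negligible. ∎

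Pull back along $S^1\times\Lambda_h\to Y_h$, followed by integration over $S^1$, defines an $\mathcal O$-linear map $d:H^*(Y_h)\to H^{*-1}(\Lambda_h)$.

**Proposition 12.** *For each $h$ the following hold.*

*a) There is a map from $\Lambda_h$ to a product of $BT$ with spaces $MU_m$, $m\ge1$, which has negligible cokernel in cohomology.*

*b) The kernel of $d$ in odd degrees is negligible.*

*Proof.* We use induction and write $Y'\to Y$ and $\Lambda'\to\Lambda$ for one step. The first map is an extension of type $(j,E)$, where $E$ has generators of degree $\ge2j+4$ by Lemma 5. The second is an extension of type $(j,E\vee\Sigma^{-1}E)$. So Lemma 11 applies to both. The resolution of $\Lambda'$ is $\Lambda^k=\Lambda\times_{BT}LG^k$, where $LG^k=G^k\times_{BT}\Omega G^k$ consists of the fibrewise free loops. We trivialize these torsors by the sections induced from those over $Y$.

Part a) is clear for $\Lambda_0$. The inductive step follows since $H^*(\Lambda^0)\to H^*(\Lambda')$ has negligible cokernel.

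For b), note that $d:H^*(Y^\bullet)\to H^{*-1}(\Lambda^\bullet)$ is simplicial and preserves the filtrations. Let $V'_\bullet$ be the module which belongs to $\Omega G^\bullet$, and let $\sigma:V_\bullet\to V'_\bullet$ be the cohomology suspension. On the quotients of the filtration, $d$ is given by
$$a\otimes\gamma\longmapsto da\otimes\gamma\ \pm\ a\otimes\sum\gamma'\sigma(v).$$
Here $\sum\gamma'\otimes v\in\operatorname{Div}^{i-1}(V)\otimes V$ is the component of the coproduct of $\gamma$, and in the second term $a$ is pulled back to $\Lambda$.

The map $\sigma$ identifies $V^{odd}_\bullet$ with a direct summand of $V'_\bullet$. Projecting, and restricting to the constant loops $Y\subset\Lambda$ in the second term, we obtain a map
$$\theta:H^*(Y)\otimes\operatorname{Div}^i(V)\longrightarrow\big(H^*(\Lambda)\otimes\operatorname{Div}^i(V^{ev})\big)\oplus\big(H^*(Y)\otimes\operatorname{Div}^{i-1}(V)\otimes V^{odd}\big).$$
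It is natural in the free module $V=V^{ev}\oplus V^{odd}$.

For $l\ge1$ the coproduct $\bigwedge^lV^{odd}\to\bigwedge^{l-1}V^{odd}\otimes V^{odd}$ is split injective. So for a free module $V$ we have
$$\ker\theta=\ker\big(d:H^*(Y)\to H^*(\Lambda)\big)\otimes\operatorname{Div}^i(V^{ev}).$$
By induction this is negligible in odd degrees.

Now let $x\in\pi_0N^i_\bullet$ have a fixed odd degree and satisfy $\theta x=0$. Both $x$ and this relation are already defined over a fixed $V(t)_\bullet$. With $\phi$ from (5), the element $\phi_*x$ lies in the kernel of $\theta$ for the free module $V_0$. So it is annihilated by a fixed primitive polynomial $\Delta'$. Its image in $\pi_0N^i_\bullet$ is $\Delta^ix$, whence $\Delta'\Delta^ix=0$. By Lemma 11 this proves b) for $Y'$.

The same calculation starts the induction. Take $Y=\Lambda=BT\times G^{ev}$, which has no odd cohomology, and the constant cosimplicial group $G^{odd}$. ∎

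*Proof of Theorem 7.* Let $J$ be the Brown–Comenetz dual of the Postnikov section $\tau_{\le n}MU$. It is an $MU$-module, and
$$J^k(Z)=\operatorname{Hom}(MU_k(Z),\mathbb Q/\mathbb Z)\qquad\text{for }k\le n .$$
It has finitely many non-zero homotopy groups. They lie in even degrees and are finite sums of copies of $\mathbb Q/\mathbb Z$. We let $\mathcal O$ act through the $MU$-Chern classes. The map $d$ is defined in $J$-cohomology as well, and on $J^n(Y_h)$ it is dual to (3).

We claim that its kernel is negligible in odd degrees. The Atiyah–Hirzebruch spectral sequence for $J$ collapses for spaces with torsion free homology. By Proposition 12 a), the boundaries in the spectral sequence for $\Lambda_h$ are therefore negligible.

Let $a\in J^*(Y_h)$ have odd degree and satisfy $da=0$. Represent its leading term by a class $\bar a$ of odd degree in ordinary cohomology. Then $d\bar a$ is a boundary. By the previous paragraph and Proposition 12 b), a primitive polynomial depending only on the degrees annihilates $\bar a$. Multiplying $a$ by this polynomial moves its leading term to a later row. There are finitely many rows, so the claim follows.

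Thus for large $s$ there is a primitive $\Delta$ which annihilates every $a\in J^n(Y_h)$ with $da=0$. Since $A$ has torsion free homology, $J^*(BT\times A)$ has a finite filtration whose quotients are sums of copies of $\mathcal O\otimes\mathbb Q/\mathbb Z$. A primitive polynomial acts injectively on this module, since it is non-zero modulo every prime. Hence $\iota_h^*a=0$.

So every character of $MU_n(Y_h)$ which vanishes on the image of (3) vanishes on the image of $MU_n(A)$. This proves the theorem. ∎
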